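# Transcendence modulo $p$ of the $p$-adic $L$-functions of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-adic $L$-function of an elliptic curve with irreducible $p$-torsion is conjectured to be nonzero modulo $p$. So are the plus and minus functions at a supersingular prime. We prove that, for every odd $p$, each of these functions has an even and an odd branch whose reduction is transcendental over $\mathbf F_p(T)$. For $p=3$ this applies to the functions in the cyclotomic main conjecture. The proof rests on a formula that continues the coefficients of the Mazur–Tate elements to negative powers of $p$.

## Introduction

Let $E$ be an elliptic curve over $\mathbf Q$ and $p$ an odd prime of good reduction. The main conjecture describes a Selmer group over the cyclotomic tower by a power series. This is the $p$-adic $L$-function when $p$ is ordinary, and one of Pollack's two functions [Po] when $a_p=0$. For CM curves the supersingular case is the theorem of Pollack and Rubin [PoR].

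To draw arithmetic conclusions one wants to understand these series modulo $p$. Greenberg [Gr], Perrin-Riou [Pe] and Pollack [Po] conjectured that the reduction is nonzero when $E[p]$ is irreducible, that is, $\mu=0$. The following is known.

- The analogue for Dirichlet characters is the theorem of Ferrero and Washington. Sinnott [Si] deduced it from the rationality of the Amice transform of the underlying measure.
- Geng and Zhai [GZ] proved the conjecture for each $E$ and all but finitely many $p$.
- He and Yan [HY] proved it for $p=2,3$. For general $p$ they reduced it to a conjecture on the joint distribution of cusps. Related work is due to Kim and Sun [KS].

We do not prove the conjecture for general $p$. Our result is more modest and goes in a different direction. Each of these functions is a measure on $\mathbf Z_p^\times$, and so has $p-1$ branches in $\mathbf Z_p[[T]]$. We show that its reduction is far from being merely nonzero.

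**Theorem.** *Suppose that $E[p]$ is irreducible, and that either $p$ is ordinary or $a_p=0$. Consider the $p$-adic $L$-function of $E$ in the first case, and either of Pollack's functions in the second.*

(i) *At least one even branch and at least one odd branch are transcendental over $\mathbf F_p(T)$ modulo $p$. In particular, if $p=3$ this holds for the branch attached to the cyclotomic $\mathbf Z_3$-extension.*

(ii) *No nonzero linear differential operator over $\mathbf F_p(T)$ takes the sum of the even branches, or of the odd branches, to an algebraic function.*

(iii) *In the ordinary case, the Amice transforms of the even and odd parts of the measure are transcendental modulo $p$.*

Differential operators are allowed to contain divided powers. Theorem 5.1 gives a version of (ii) for several curves at once. Part (iii) shows that the rationality behind Sinnott's argument has no direct counterpart here, even for CM curves. We also prove that the reduced measure determines $E[p]$, a converse to the congruences of Greenberg and Vatsal [GV]. Questions like (i) for Kubota–Leopoldt series were studied by Anglès [An] and Sun [Su].

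Here is the idea. Let $w$ be the modular symbol of $E$. Let $x=r/s$ be a rational $p$-adic unit whose denominator is divisible by the conductor. The coefficient of $x$ in the Mazur–Tate element of level $p^n$ turns out to be periodic in $n$, so it has a value at $n=-k$. That value is

$$w(-p^kx)-w(-p^{-k}x)+w(0).$$

A linear relation among the coefficients therefore becomes a relation among translates of $w$ on a whole congruence class of cusps, and Ihara's lemma rules this out. An algebraic power series in characteristic $p$ would produce such a relation.

The closest earlier result is the single-coordinate surjectivity theorem [HY, Th. 1.4]. It already gives nonvanishing on some branch, and it offers another route to our Theorem 4.1. We do not use it. As far as we know, the formula above and the transcendence statements are new. The method does not isolate one branch when $p\ge5$, because $x$ and its Teichmüller multiples cannot all be rational.

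Section 1 fixes notation. The formula is proved in Section 2, and the form of Ihara's lemma that we need in Section 3. Section 4 combines the two. Parts (i) and (ii) are proved in Section 5. Part (iii) and the converse theorem are in Section 6.

## 1. The setup

Fix an odd prime $p$. Write $G=\mathbf Z_p^\times=\Delta\times\Gamma$ with $\Gamma=1+p\mathbf Z_p$, and $G_n=(\mathbf Z/p^n)^\times$. Let $\sigma_a$ be the group element attached to $a$, and put $\gamma=\sigma_{1+p}$.

We view $\Omega=\mathbf F_p[[G]]$ as the ring of $\mathbf F_p$-valued measures on $G$, and identify $\mathbf F_p[[\Gamma]]$ with $\mathbf F_p[[T]]$ by $\gamma=1+T$. The $i$-th *branch* $\lambda_i\in\mathbf F_p[[T]]$ of $\lambda\in\Omega$ is obtained by sending $\sigma_\delta$ to $\delta^i$ for $\delta\in\Delta$. The restriction of $\lambda$ to $\Gamma$ is then

$$\lambda|_\Gamma=-\sum_{i \bmod p-1}\lambda_i. \tag{1}$$

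A measure *vanishes on* an open set if its restriction to that set is zero.

Let $\mathcal R\subset\Omega$ be the subring spanned by the $\sigma_m$, for positive rational $p$-adic units $m$. It contains $\mathbf F_p[\gamma]$ and the Euler factors at primes other than $p$. Distinct $m$ have distinct images in $G/\Delta$. Hence every branch of a nonzero $R\in\mathcal R$ is nonzero, and $R$ is not a zero divisor in $\Omega$.

**Definition 1.1.** A *symbol of level $M$* is a function $w$ from $\mathbf P^1(\mathbf Q)$ to an abelian group such that $w(\infty)=0$ and

$$w(gx)=w(x)+w(g\infty)\qquad(g\in\Gamma_0(M),\ x\in\mathbf P^1(\mathbf Q)).$$

A symbol has period $1$. If $m$ is a positive integer, then $x\mapsto w(mx)$ is a symbol of level $Mm$.

Every elliptic curve $E$ below is defined over $\mathbf Q$, has conductor $N$ prime to $p$, and satisfies the hypotheses of the Theorem. Let $f_E$ be its newform. Let $[x]$ be either the real or the imaginary part of $2\pi i\int_{i\infty}^x f_E(z)\,dz$, scaled so that its values generate $\mathbf Z_{(p)}$. Under our hypotheses this agrees with the normalization by Néron periods up to a $p$-adic unit [GV, §3]. The real part gives the even branches and the imaginary part the odd ones. Fix one of the two.

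Let $w_E$ be the reduction of $[\,\cdot\,]$ modulo $p$. It is a nonzero symbol of level $N$. For primes $\ell\nmid N$ it satisfies $T_\ell w_E=a_\ell w_E$, where

$$(T_\ell f)(x)=f(\ell x)+\sum_{b=0}^{\ell-1}f\Big(\frac{x+b}{\ell}\Big).$$

We now recall the $p$-adic $L$-functions, reduced modulo $p$. If $p$ is ordinary, put $\beta=a_p^{-1}\in\mathbf F_p$. The measure $\mathcal L\in\Omega$ is given [MTT] by

$$\mathcal L(a+p^n\mathbf Z_p)=\beta^n\big(w_E(a/p^n)-\beta\,w_E(a/p^{n-1})\big).$$

If $a_p=0$, put

$$\Phi_i=\sum_{j=0}^{p-1}\gamma^{jp^{i-1}},\qquad \Pi_n=\prod_{\substack{1\le i\le n-2\\ i\equiv n\ (2)}}\Phi_i .$$

There are unique $\mathcal L^\pm\in\Omega$ such that, whenever $(-1)^n=\pm1$,

$$\sum_{a\in G_n}w_E(a/p^n)\,\sigma_a=(-1)^{\lfloor n/2\rfloor}\,\Pi_n\mathcal L^\pm\quad\text{in }\mathbf F_p[G_n].$$

See [Po, Prop. 6.18]. This is a consequence of $T_p[\,\cdot\,]=0$, and it holds on every branch. On the trivial branch these are, up to sign, the reductions of the functions in [PoR].

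To treat both cases together, put $\Pi_n=1$ in the ordinary case and $\beta=0$ in the supersingular case. In the latter, let $\mathcal L$ be one of $\mathcal L^+,\mathcal L^-$. There is then an arithmetic progression $\mathcal N$, of difference $p-1$ or $4$, such that

$$(\Pi_n\mathcal L)(a+p^n\mathbf Z_p)=w_E(a/p^n)-\beta\,w_E(a/p^{n-1})\qquad(n\in\mathcal N,\ a\in G). \tag{2}$$

Both $\mathcal N$ and $\Pi_n$ depend only on the *type* of $\mathcal L$: ordinary, plus or minus.

## 2. Reciprocity and negative levels

Let $q$ be a nonzero integer and $x$ a rational number with denominator prime to $q$. Write $\langle x\rangle_q$ for the class of $a/q$ in $\mathbf Q/\mathbf Z$, where $a$ is an integer congruent to $x$ modulo $q$.

The following lemma is an analogue of Rademacher's three-term law for Dedekind sums. Compare the reciprocity laws for additive twists in [No].

**Lemma 2.1.** *Let $w$ be a symbol of level $M$, and let $q,r,s$ be pairwise coprime nonzero integers with $M\mid s$. Then*

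$$w\big(\langle r/s\rangle_q\big)=w\big(\langle -r/q\rangle_s\big)+w\big(\langle -q/s\rangle_r\big).$$

*Proof.* Choose integers $a,b$ with $sa=r+qb$. Then $a/q$ represents $\langle r/s\rangle_q$, and $b/s$ represents $\langle -r/q\rangle_s$. Since $b$ is prime to $s$, there is a matrix $g=\begin{pmatrix}b&e\\ s&d\end{pmatrix}\in\Gamma_0(M)$. We have

$$g^{-1}(a/q)=-\frac{da-eq}{r},\qquad s(da-eq)=dr+q.$$

So $g^{-1}(a/q)$ represents $\langle -q/s\rangle_r$. The lemma follows from $w(a/q)=w(g\infty)+w(g^{-1}(a/q))$. ∎

The right side depends only on $q$ modulo $rs$. We may therefore take $q$ to be congruent to the inverse of an integer.

**Proposition 2.2.** *Let $w$ be a symbol of level $M$. Let $x=r/s$ be in lowest terms, with $M\mid s$ and $p\nmid rs$. If $n,k\ge0$ and $p^{n+k}\equiv1\pmod{rs}$, then*

$$w\big(\langle x\rangle_{p^n}\big)=w(-p^kx)-w(-p^{-k}x)+w(0).$$

*Proof.* Lemma 2.1 with $q=p^n$ gives

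$$w\big(\langle x\rangle_{p^n}\big)=w(-p^kx)+w\big(\langle -1/(p^ks)\rangle_r\big).$$

The same lemma with $(1,r,p^ks)$ in place of $(q,r,s)$ gives

$$w(0)=w(-p^{-k}x)+w\big(\langle -1/(p^ks)\rangle_r\big).$$

Subtract the second equation from the first. ∎

## 3. Ihara's lemma

From now on all functions on $\mathbf P^1(\mathbf Q)$ take values in $\mathbf F_p$. Let $\mathcal D$ be the space of functions invariant under some congruence subgroup of $\mathrm{SL}_2(\mathbf Z)$. It is stable under $\mathrm{GL}_2(\mathbf Q)$. Hence it is stable under every $T_\ell$, and under the operator $t$ defined by $(tf)(x)=f(px)$. Write $\bar f$ for the class of $f$ modulo $\mathcal D$.

Suppose that $c(g)=f\circ g-f$ is a constant for every $g\in\Gamma(L)$. Then $c$ is a homomorphism, and it vanishes on every element that fixes a cusp. We use two consequences.

(a) If $f$ is constant on one orbit of some congruence subgroup, then $f\in\mathcal D$.

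(b) If $f\in\mathcal D$, then $f$ is invariant under $\Gamma(L)$. Indeed, for any multiple $L'$ of $L$, the group $\Gamma(L)$ is generated by $\Gamma(L')$ and the $\mathrm{SL}_2(\mathbf Z)$-conjugates of $\begin{pmatrix}1&L\\0&1\end{pmatrix}$ [Wo].

**Lemma 3.1.** *Let $u\in\mathcal D$ be a symbol of level $M$ prime to $p$. If $T_\ell u=a_\ell(E)u$ for all but finitely many $\ell$, then $u=0$.*

*Proof.* By (b) and periodicity, $u$ is invariant under $\Gamma_1(M)$. If $\ell\equiv1\pmod M$, the cusps $\ell x$ and $(x+b)/\ell$ are $\Gamma_1(M)$-equivalent to $x$. So $T_\ell u=(\ell+1)u$.

Suppose $u\ne0$. Then $a_\ell\equiv\ell+1\pmod p$ for almost all such $\ell$. The restriction of $E[p]$ to the Galois group of $\mathbf Q(\mu_M)$ is semisimple. By the Chebotarev and Brauer–Nesbitt theorems, it is the sum of the trivial character and the mod $p$ cyclotomic character. These two characters are distinct because $p\nmid 2M$. The invariant line is then stable under $G_{\mathbf Q}$, contradicting irreducibility. ∎

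For $M$ prime to $p$, let $\Sigma_M$ be the kernel of $\mathrm{SL}_2(\mathbf Z[1/p])\to\mathrm{SL}_2(\mathbf Z/M)$.

**Lemma 3.2.** *Suppose that $\bar f$ is fixed by $\Gamma(Mp^i)$ for some $i$, and by all translations by elements of $\mathbf Z[1/p]$. Then $\bar f$ is fixed by $\Sigma_M$.*

*Proof.* The stabilizer of $\bar f$ in $\Sigma_M$ is open for the $p$-adic topology, and hence closed. Its closure in $\mathrm{SL}_2(\mathbf Q_p)$ contains the upper unipotent group and a nontrivial lower unipotent element. These generate $\mathrm{SL}_2(\mathbf Q_p)$. ∎

The amalgam argument in the next proof is that of Ihara and Ribet [Ri].

**Proposition 3.3.** *Let $u$ be a symbol of level $M$ prime to $p$. If $P(t)u\in\mathcal D$ for some nonzero polynomial $P$ over $\mathbf F_p$, then $u\in\mathcal D$.*

*Proof.* The operator $t$ is invertible modulo $\mathcal D$, and $\mathbf F_p[t]\bar u$ is finite. So some positive power of $t$ fixes $\bar u$. The group $\Gamma_0(M)$ also fixes $\bar u$. Conjugating the integer translations by powers of $t$ and applying Lemma 3.2, we find that $\Sigma_M$ fixes $\bar u$. The matrix $\tau=\mathrm{diag}(p,1)$ normalizes $\Sigma_M$, so $\Sigma_M$ also fixes the class of $u'=tu$.

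Put

$$A=\Gamma(M),\qquad B=\tau^{-1}A\tau,\qquad C=A\cap B=\Gamma(M)\cap\Gamma_0(p).$$

For $g\in B$, the difference $c_B(g)=u'\circ g-u'$ is a constant. Let $u''=\sum_g u'\circ g$, where $g$ runs over representatives of the $p+1$ cosets in $C\backslash A$. For $g\in A$, the difference $c_A(g)=u''\circ g-u''$ is a constant. Moreover

$$\overline{u''}=(p+1)\overline{u'}=\overline{u'}.$$

Apply (b) to $u''-u'$. It shows that the homomorphism $c_A-c_B:C\to\mathbf F_p$ factors through $C/\Gamma(Mp)$, the upper triangular subgroup of $\mathrm{SL}_2(\mathbf F_p)$. It also kills $\begin{pmatrix}1&M\\0&1\end{pmatrix}$, so it factors through a group of order $p-1$. Thus $c_A=c_B$ on $C$.

The group $\Sigma_M$ is the amalgam $A*_CB$ [Se2, II.1.4]. So $c_A$ and $c_B$ extend to a homomorphism $\Sigma_M\to\mathbf F_p$. Every subgroup of finite index in $\mathrm{SL}_2(\mathbf Z[1/p])$ is a congruence subgroup [Se1]. Hence $c_B$ vanishes on a congruence subgroup. So $u'\in\mathcal D$, and therefore $u\in\mathcal D$. ∎

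## 4. The support of the measure

**Theorem 4.1.** *Let $E_1,\dots,E_h$ have pairwise nonisomorphic $p$-torsion, and let $\mathcal L_{E_1},\dots,\mathcal L_{E_h}$ be their measures, all of the same type. If $R_1,\dots,R_h\in\mathcal R$ are not all zero, then $\sum_jR_j\mathcal L_{E_j}$ does not vanish on any nonempty open subset of $G$.*

*Proof.* Suppose that the sum vanishes on a coset $U$ of $\Gamma^{p^m}$.

We first introduce the factor $\Pi_n$. For large $n\in\mathcal N$ write $\Pi_n=\Pi'\Pi_n''$, where $\Pi'$ collects the factors $\Phi_i$ with $i\le m$. Then $\Pi'$ is independent of $n$. Both $\Pi_n''$ and $(\Pi')^{p^m}$ lie in $\mathbf F_p[\Gamma^{p^m}]$, so multiplication by them preserves vanishing on $U$. After replacing $R_j$ by $R_j(\Pi')^{p^m-1}$, we may assume that

$$\sum_jR_j\Pi_n\mathcal L_{E_j}\ \text{ vanishes on $U$ for all large } n\in\mathcal N.$$

Multiplying by a suitable $\sigma_d^{-1}$ and translating $U$, we may also assume that $R_j=\sum_d c_{j,d}\,\sigma_d^{-1}$, where the $d$ are positive integers prime to $p$. Put

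$$u_j(x)=\sum_dc_{j,d}\,w_{E_j}(dx).$$

These are symbols of a common level $M$ prime to $p$. By (2),

$$(R_j\Pi_n\mathcal L_{E_j})(a+p^n\mathbf Z_p)=u_j(a/p^n)-\beta_ju_j(a/p^{n-1})\qquad(n\in\mathcal N). \tag{3}$$

The sum over $j$ of the right side is zero for $a\in U$ and large $n\in\mathcal N$.

We now pass to a negative level. Fix $k\ge1$ such that $-k$ lies in the residue class of $\mathcal N$. Let $X$ be the set of rational numbers in $U$ whose denominator is divisible by $M$. It is nonempty and stable under $\Gamma(Mp^{m+1})$. Given $x=r/s\in X$, there are arbitrarily large $n\in\mathcal N$ with $p^{n+k}\equiv1\pmod{rs}$. Apply Proposition 2.2 to the pairs $(n,k)$ and $(n-1,k+1)$, and put $y=-p^{-k-1}x$. This gives

$$\sum_j\big(P_j(t)u_j\big)(y)=-\sum_j(1-\beta_j)u_j(0),\qquad P_j(t)=\beta_j-t+t^{2k+1}-\beta_jt^{2k+2}.$$

The right side is independent of $x$, and $-p^{-k-1}X$ contains an orbit of a congruence subgroup. By (a), $\sum_jP_j(t)u_j\in\mathcal D$.

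For $\ell\nmid Mp$, the function $P_j(t)u_j$ is an eigenvector of $T_\ell$ with eigenvalue $a_\ell(E_j)$. These systems of eigenvalues are pairwise distinct modulo $p$, because the $E_j[p]$ are irreducible and pairwise nonisomorphic. Since $T_\ell$ preserves $\mathcal D$, each $P_j(t)u_j$ lies in $\mathcal D$. Each $P_j$ is nonzero, so Proposition 3.3 and Lemma 3.1 give

$$u_j=0\quad\text{for every } j. \tag{4}$$

By (3), the element $R_j\Pi_n\mathcal L_{E_j}$ is then zero in $\mathbf F_p[G_n]$ for all $n\in\mathcal N$. On each branch this ring is $\mathbf F_p[T]/(T^{p^{n-1}})$, and $\Pi_n$ is a power of $T$ with exponent at most $p^{n-2}$. Letting $n$ grow, we get $R_j\mathcal L_{E_j}=0$.

Choose $j$ with $R_j\neq0$. Since $R_j$ is not a zero divisor, $\mathcal L_{E_j}=0$. Now repeat the proof of (4) for the single curve $E_j$, with $R=1$ and $U=\Gamma$. It gives $w_{E_j}=0$, a contradiction. ∎

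## 5. Algebraic power series

Let $K=\mathbf F_p(T)$ and $\hat K=\mathbf F_p((T))$. For $q=p^m$ we have

$$K=\bigoplus_{i=0}^{q-1}\gamma^iK^q,\qquad \hat K=\bigoplus_{i=0}^{q-1}\gamma^i\hat K^q,$$

where $K^q$ and $\hat K^q$ are the subfields of $q$-th powers. Let $\pi_q$ be the projection onto the summand $i=0$. On $\mathbf F_p[[\Gamma]]$ it is restriction of measures to $\Gamma^q$. The pairing $(S,x)\mapsto\pi_q(Sx)$ on $K$ is perfect over $K^q$.

Suppose that $y\in\hat K$ has degree $d$ over $K$, and let $F=K(y)$. Since $[F:F^q]=q$, the $\gamma^i$ with $0\le i<q$ form a basis of $F$ over $F^q$. Hence $\pi_q(F)\subset F^q$, and

$$\dim_{K^q}\pi_q(Ky)\le d\quad\text{for every } q. \tag{5}$$

This is the finiteness property behind Christol's theorem [Ch].

By a *differential operator* we mean a finite $K$-linear combination of the divided derivatives $T^a\mapsto\binom ajT^{a-j}$, for $j\ge0$. An operator of order less than $q$ is $\hat K^q$-linear and preserves $K$.

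The following theorem is the main result.

**Theorem 5.1.** *With the notation of Theorem 4.1, let $y_j\in\mathbf F_p[[T]]$ be the restriction of $\mathcal L_{E_j}$ to $\Gamma$. If $D_1,\dots,D_h$ are differential operators, not all zero, then $\sum_jD_jy_j$ is transcendental over $\mathbf F_p(T)$.*

*Proof.* Suppose that $y=\sum_jD_jy_j$ has degree $d$ over $K$, and that $D_1\ne0$. Let $q_0$ be a power of $p$ exceeding the orders of all the $D_j$. Take a power $q$ of $p$ with $q>dq_0$.

The space $D_1(K)$ is a nonzero vector space over $K^{q_0}$, so its dimension over $K^q$ exceeds $d$. Thus the $S\in K$ with $\pi_q(SD_1(K))=0$ form a subspace of codimension greater than $d$. By (5), the $S\in K$ with $\pi_q(Sy)=0$ form a subspace of codimension at most $d$. Choose $S$ in the second subspace and not in the first.

Since the pairing is perfect, there are $R_j\in K$ such that

$$\pi_q(SD_jx)=\pi_q(R_jx)\quad\text{for all } x\in K.$$

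By linearity over $\hat K^q$, the same holds for all $x\in\hat K$. Our choice of $S$ gives $R_1\ne0$. After multiplying $S$ by a nonzero $q$-th power, we may assume that every $R_j$ lies in $\mathbf F_p[\gamma]$.

We now have $\pi_q(\sum_jR_jy_j)=\pi_q(Sy)=0$. In other words, $\sum_jR_j\mathcal L_{E_j}$ vanishes on $\Gamma^q$. This contradicts Theorem 4.1. ∎

The measure $\mathcal L$ has nonzero branches only in the parity chosen in Section 1. So part (ii) of the Theorem is the case $h=1$, together with (1). Part (i) follows on taking $D_1=1$, since a sum of algebraic functions is algebraic. When $p=3$ there is only one even branch.

## 6. Applications

Greenberg and Vatsal [GV] showed that an isomorphism $E[p]\cong E'[p]$ gives a congruence between ordinary $p$-adic $L$-functions, once suitable Euler factors are removed. Theorem 4.1 gives a converse, which also covers the signed functions.

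**Theorem 6.1.** *Let $\mathcal L_E$ and $\mathcal L_{E'}$ be of the same type, and let $R,R'\in\mathcal R$ be nonzero, for example products of Euler factors. If $R\mathcal L_E$ and $R'\mathcal L_{E'}$ agree on some nonempty open subset of $\mathbf Z_p^\times$, then $E[p]\cong E'[p]$.*

*Proof.* Otherwise Theorem 4.1 applies to $R\mathcal L_E-R'\mathcal L_{E'}$. ∎

For $p=3$ it is enough that the two power series attached to the cyclotomic $\mathbf Z_3$-extension agree modulo $3$ up to Euler factors.

It remains to prove part (iii) of the Theorem.

**Theorem 6.2.** *If $p$ is ordinary, then*

$$\mathcal A(T)=\int_{\mathbf Z_p^\times}(1+T)^a\,d\mathcal L(a)\in\mathbf F_p[[T]]$$

*is transcendental over $\mathbf F_p(T)$.*

*Proof.* Here $z=1+T$ corresponds to the generator $1$ of the additive group $\mathbf Z_p$, and $\pi_q$ is restriction of measures to $q\mathbf Z_p$. Suppose that $\mathcal A$ has degree $d$ over $K$, and take a power $q$ of $p$ with $q>pd$.

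The $z^{-b}$ with $b\equiv1\pmod p$ span a space of dimension $q/p>d$ over $K^q$. By (5), there is a nonzero Laurent polynomial

$$R(z)=\sum_{b\equiv1\ (p)}c_bz^{-b}$$

with $\pi_q(R\mathcal A)=0$. Multiplying it by $z^q-1$, we may assume that $\sum_bc_b=0$. Thus

$$\sum_bc_b\,\mathcal L(x+b+p^n\mathbf Z_p)=0\qquad(x\in q\mathbf Z_p,\ p^n\ge q).$$

Write $w=w_E$ and fix $k\ge1$. Let $x\in q\mathbf Z_p$ be rational, with denominator divisible by $N$. Apply Proposition 2.2 to all the units $x+b$, using one large $n$ and the pairs $(n,k)$ and $(n-1,k+1)$. The terms $w(0)$, $w(-p^k(x+b))$ and $w(-p^{k+1}(x+b))$ do not depend on $b$, so they cancel. With $f=(\beta-t)w$ and $y=-p^{-k-1}x$, what remains is

$$\sum_bc_b\,f(y-bp^{-k-1})=0.$$

These $y$ include an orbit of a congruence subgroup. Let $\nu_k$ be the operator of translation by $p^{-k-1}$. By (a), $R(\nu_k)\bar f=0$.

Since $f$ has period $1$, we also have $(\nu_k-1)^{p^{k+1}}\bar f=0$. Choose $i$ such that $p^i$ is at least the order of vanishing of $R$ at $z=1$. The two relations show that $\nu_k^{p^i}$ fixes $\bar f$. As $i$ is independent of $k$, the class $\bar f$ is fixed by all translations by $\mathbf Z[1/p]$. It is also fixed by $\Gamma_0(Np)$. By Lemma 3.2 it is fixed by $\Sigma_N$.

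The group $\Sigma_N$ contains $\mathrm{diag}(p^e,p^{-e})$ for some $e\ge1$. Hence $(t^{2e}-1)(\beta-t)w\in\mathcal D$. Proposition 3.3 and Lemma 3.1 now give $w=0$, a contradiction. ∎
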